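\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,natbib,geometry,hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mb}{M_{\mathrm b}}
\newcommand{\Ms}{M_{\sigma}}
\newcommand{\nb}[1]{\lVert #1\rVert_{\mathrm{b},n}}
\newcommand{\ns}[1]{\lVert #1\rVert_{\sigma,n}}
\newcommand{\nl}[1]{\lVert #1\rVert_{L^2}}
\newcommand{\nsup}[1]{\lVert #1\rVert_{\infty}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Adaptive minimax rates for Gauss--Markov processes under outcome-dependent dropout, from sparse to dense sampling}
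\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the time-dependent coefficients of a linear stochastic differential equation from $N$ independent paths. Each path is scheduled for about $n$ measurements at random times and may drop out because of the values recorded so far. For $n=2$, Aue, H\"ormann and Ofner (2026) obtained convergence rates in two weighted norms and located the minimax $L^2$-rates up to logarithmic factors. We improve their weighted rates by a power of $N$ and close the logarithmic gaps. More generally, we determine the minimax rates up to constants, in the weighted norms and in $L^2$, as functions of both $N$ and $n$. The drift and the diffusion coefficient pass from a sparse to a dense regime at different values of $n$. A single penalized least squares procedure attains all the rates without knowledge of the smoothness. The results allow discontinuous coefficients, non-uniform designs and general sequential dropout rules.
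\end{abstract}

\section{Introduction}\label{sec:intro}

Longitudinal studies record irregularly timed measurements on many subjects, and functional data analysis treats them as values of independent random curves. Suppose that the curves solve the linear stochastic differential equation (SDE)
\begin{equation}\label{eq:SDE}
\mathrm dX(t)=\{b_1(t)X(t)+b_2(t)\}\dd t+\sigma(t)\dd B(t),\qquad t\in[0,1].
\end{equation}
Given the initial law, questions about prediction or threshold crossing then reduce to the estimation of $b_1$, $b_2$ and $\sigma^2$. Two features make this difficult. Measurements on the same curve can be far apart, and a subject is often withdrawn because of a value that has just been observed.

Most work on replicated SDEs assumes continuous or high-frequency observation; see \citet{CG20} and \citet{Marie}, and \citet{Huang} for censored paths. \citet{MSP} allow sparse and noisy measurements and derive uniform convergence rates for moment-based estimators. \citet{NP} give upper bounds for the covariance of a Gauss--Markov process across sampling regimes. Neither of these two papers allows outcome-dependent dropout. Phase transitions between sparse and dense designs are familiar from mean estimation \citep{CY}.

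Our starting point is \citet{AHO}, hereafter AHO. They introduced the dropout problem for \eqref{eq:SDE} and analyzed a sieve maximum likelihood estimator under two scheduled measurements per subject. The cosine coefficients of $b_1$, $b_2$ and $\log\sigma$ are assumed to be $O(k^{-\beta})$ for a known $\beta>1$. Their Theorem~4 bounds the error in two weighted norms derived from the likelihood. Their Corollary~5 gives $L^2$-rates, with different truncation levels for drift and diffusion, and their Theorem~6 gives $L^2$ lower bounds that are smaller by logarithmic factors. To our knowledge these are the best results available for the problem.

We determine the minimax rates in this model up to constants. They appear in Table~\ref{tab:AHO}. In the weighted norms the improvement is polynomial: for $\beta=2$, the bound $N^{-3/4}\log N$ becomes $N^{-5/6}(\log N)^{1/6}$ for the drift and $N^{-4/5}$ for the diffusion. In $L^2$, our upper bounds meet the lower bounds of AHO.

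\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
\textit{Squared loss} & \textit{Upper bound of AHO} & \textit{Minimax rate (Corollary~\ref{cor:AHO})}\\
\hline
$b_1,b_2$, weighted & $N^{-(2\beta-1)/(2\beta)}\log N$ & $N^{-(2\beta+1)/(2\beta+2)}(\log N)^{1/(2\beta+2)}$\\
$\sigma^2$, weighted & $N^{-(2\beta-1)/(2\beta)}\log N$ & $N^{-2\beta/(2\beta+1)}$\\
$b_1,b_2$ in $L^2$ & $N^{-(2\beta-1)/(2\beta+2)}\log N$ & $(N\log N)^{-(2\beta-1)/(2\beta+2)}$\\
$\sigma^2$ in $L^2$ & $N^{-(2\beta-1)/(2\beta+1)}\log N$ & $N^{-(2\beta-1)/(2\beta+1)}$\\
\hline
\end{tabular}
\caption{Rates for two scheduled measurements per subject.}\label{tab:AHO}
\end{table}

The table is the case $n=2$ of our main results, which treat $n$ measurements per subject with constants that do not depend on $n$. When all coefficients have smoothness $\beta$, the drift rate stops improving at $n=N^{1/(2\beta)}$, whereas the diffusion rate changes its form at $n=N^{1/(2\beta-1)}$. The results hold for every $\beta>1/2$, and one procedure attains them all without knowing $\beta$.

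The estimator combines least squares criteria for increments and squared residuals, in the spirit of \citet{CGR}, with a dimension penalty \citep{BBM}. We avoid logarithmic losses by chaining in two norms at once, as in \citet{BM} and \citet{Baraud}. Random Gram matrices are controlled by the matrix Chernoff bound, following \citet{CDL}. The weighted norms for $n=2$, and the outline of their comparison with the transition moments, are due to AHO. The main new ingredients are bounds for these norms on the sieve that are sharp in both the dimension and $n$, and estimates under dropout that are uniform in $n$.

Sections~\ref{sec:GM} and~\ref{sec:sampling} describe the process and the observations. Section~\ref{sec:est} defines the estimators, Section~\ref{sec:rates} states the results, and Section~\ref{sec:concl} discusses their limits. All proofs are in the Appendix.

\section{Gauss--Markov processes}\label{sec:GM}

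Let $X$ solve \eqref{eq:SDE} with bounded measurable coefficients, where $B$ is a standard Brownian motion and $X(0)\sim N(m_0,v_0)$ is independent of $B$. Write $b=(b_1,b_2)$. For bounded functions $r,f$ and $s\le t$, put
\[
\Phi_r(s,t)=\exp\Big(\int_s^t r(u)\dd u\Big),\qquad \cI_rf(s,t)=\int_s^t\Phi_r(u,t)f(u)\dd u .
\]
By variation of constants, $X$ is a Markov process, and the law of $X(t)$ given $X(s)=x$ is normal with mean and variance
\begin{equation}\label{eq:trans}
m_b(x,s,t)=\Phi_{b_1}(s,t)\,x+\cI_{b_1}b_2(s,t),\qquad v(s,t)=\cI_{2b_1}\sigma^2(s,t).
\end{equation}
The mean does not involve $\sigma$, and for fixed $b_1$ the variance is linear in $\sigma^2$. The estimators below use both facts.

\section{Sampling and outcome-dependent dropout}\label{sec:sampling}

Let $X_1,\dots,X_N$ be copies of $X$. Subject $i$ has a schedule $T_i=(T_{i1}<\dots<T_{in_i})$, obtained by ordering $n_i$ independent draws from a density $p$ on $[0,1]$. We set $X_{ij}=X_i(T_{ij})$ and $\Delta_{ij}=T_{ij}-T_{i,j-1}$.

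The pair $(T_{ij},X_{ij})$ is recorded when $R_{ij}=1$, where the indicators satisfy $1=R_{i1}\ge R_{i2}\ge\dots\ge R_{in_i}$. Each $R_{ij}$ is a fixed measurable function of $T_i$, of $X_{i1},\dots,X_{i,j-1}$, and of an auxiliary random variable $U_i$. Neither these functions nor the law of $U_i$ depends on the coefficients of the SDE. All the $X_i$, $T_i$ and $U_i$ are mutually independent. This is a sequential form of missingness at random \citep{Rubin}. It includes the threshold rule of AHO,
\begin{equation}\tag{M}\label{M}
R_{ij}=1\quad\Longleftrightarrow\quad\max_{l<j}X_{il}\le\delta_0,
\end{equation}
as well as two-sided, time-varying and subject-specific thresholds.

\section{Estimation}\label{sec:est}

Let $\varphi_1=1$ and $\varphi_{k+1}(t)=\sqrt2\cos(k\pi t)$. Write $f_k=\int_0^1f\varphi_k$, and let $S_M$ be the span of $\varphi_1,\dots,\varphi_M$. With the constant $K$ of Section~\ref{sec:ass}, define the sieve
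\[
\mathcal F_M=\{f\in S_M\colon \nsup f\le3K\}.
\]
We use the first $N'=\lfloor N/2\rfloor$ subjects for the drift and the others for the diffusion. The penalty constant is denoted by $\kappa>0$.

\subsection{Drift}

Put $m_{ij}(b)=m_b(X_{i,j-1},T_{i,j-1},T_{ij})$ and
\[
\ell_i(b)=\sum_{j=2}^{n_i}R_{ij}\frac{\{X_{ij}-m_{ij}(b)\}^2}{\Delta_{ij}},\qquad \cC_{\mathrm b}(b)=\sum_{i\le N'}\ell_i(b).
\]
The pair $(\widehat M_{\mathrm b},\widehat b)$ minimizes $\cC_{\mathrm b}(b)+\kappa M$ over $M\ge1$ and $b\in\mathcal F_M\times\mathcal F_M$.

\subsection{Diffusion}

For $i>N'$, define
\[
Y_{ij}=\frac{\{X_{ij}-m_{ij}(\widehat b)\}^2}{\Delta_{ij}},\qquad A_{ij}f=\frac{\cI_{2\widehat b_1}f(T_{i,j-1},T_{ij})}{\Delta_{ij}},\qquad \cC_\sigma(f)=\sum_{i>N'}\sum_{j=2}^{n_i}R_{ij}(Y_{ij}-A_{ij}f)^2 .
\]
With $n=\min_in_i$ and $\overline M=\lceil n\sqrt N/\log^2(Nn)\rceil$, the pair $(\widehat M_\sigma,\widehat\sigma^2)$ minimizes $\cC_\sigma(f)+\kappa M$ over $M\le\overline M$ and $f\in\mathcal F_M$.

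Both minima exist because the criteria are continuous and non-negative and each $\mathcal F_M$ is compact. We choose the minimizers measurably. The function $\widehat\sigma^2$ need not be positive, but truncating it to $[K^{-1},K]$ does not increase its $L^2$-error.

\section{Convergence rates}\label{sec:rates}

\subsection{Assumptions}\label{sec:ass}

Fix $K,L\ge2$ and $\beta,\gamma>1/2$. The true parameters are $b_0=(b_{10},b_{20})$ and $\sigma_0$.

\begin{assumption}\label{ass:X}
The quantities $|m_0|$, $\nsup{b_{10}}$ and $\nsup{b_{20}}$ are at most $K$. The values of $v_0$ and $\sigma_0^2$ lie in $[K^{-1},K]$.
\end{assumption}

\begin{assumption}\label{ass:design}
We have $2\le n\le n_i\le Kn$ for all $i$, and $K^{-1}\le p\le K$.
\end{assumption}

\begin{assumption}\label{ass:drop}
There is an interval $J\subset[-K,K]$ of length $K^{-1}$ with the following property. Whenever $X_{i1},\dots,X_{in_i}$ all lie in $J$, the probability over $U_i$ that $R_{in_i}=1$ is at least $K^{-1}$.
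\end{assumption}

Rule \eqref{M} satisfies Assumption~\ref{ass:drop} if $\delta_0\ge1-K$, and this includes $\delta_0=\infty$.

\begin{assumption}\label{ass:smooth}
For all $M\ge1$ and $l=1,2$,
\[
\sum_{k\ge M}(b_{l0})_k^2\le L^2M^{1-2\beta},\qquad \sum_{k\ge M}(\sigma_0^2)_k^2\le L^2M^{1-2\gamma}.
\]
\end{assumption}

Coefficients of order $k^{-\beta}$ give tail sums of this size. In particular, step functions are covered with $\beta=1$. Let $\mathcal P$ be the set of triples $(b_{10},b_{20},\sigma_0)$ that satisfy Assumptions~\ref{ass:X} and~\ref{ass:smooth}. The initial law, the design and the dropout rule are arbitrary subject to Assumptions~\ref{ass:X}--\ref{ass:drop}. We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on $K,L,\beta,\gamma,\kappa$, and $x\simeq y$ if also $y\lesssim x$.

\subsection{Results}

Besides the $L^2$-norm we use
\[
\nb f^2=n^2\iint_{s<t}\frac{e^{-n(t-s)}}{t-s}\Big(\int_s^tf\Big)^2\dd s\dd t,\qquad
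\ns f^2=n^2\iint_{s<t}\frac{e^{-n(t-s)}}{(t-s)^2}\Big(\int_s^tf\Big)^2\dd s\dd t,
\]
where $s,t\in[0,1]$. For $n=2$, these expressions lie between $4e^{-2}$ and $4$ times the squared weighted norms of AHO. For a pair $b$, squared norms are summed over the two components. The rates are governed by the effective dimensions
\begin{align*}
\Mb&=\min\Big\{N^{1/(2\beta)},\ \big[Nn^2\log(e+N/n^{2\beta})\big]^{1/(2\beta+2)}\Big\},\\
\Ms&=\min\Big\{(Nn)^{1/(2\gamma)},\ (Nn^2)^{1/(2\gamma+1)}\Big\}.
\end{align*}

\begin{theorem}[Rates in the weighted norms]\label{thm:weighted}
Let Assumptions~\ref{ass:X}--\ref{ass:smooth} hold. There is a constant $\kappa_0$, depending only on $K$, such that for $\kappa\ge\kappa_0$ and all $N,n\ge2$,
\[
\sup_{\mathcal P}\E\nb{\widehat b-b_0}^2\lesssim \Mb/N .
\]
If in addition $\gamma<\beta+1/2$ and $\log n\le N^{1/3}$, then
\[
\sup_{\mathcal P}\E\ns{\widehat\sigma^2-\sigma_0^2}^2\lesssim \Ms/N .
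\]
\end{theorem}

\begin{theorem}[Rates in the $L^2$-norm]\label{thm:L2}
Under the respective conditions of Theorem~\ref{thm:weighted}, the same estimators satisfy
\[
\sup_{\mathcal P}\E\nl{\widehat b-b_0}^2\lesssim \Mb^{1-2\beta},\qquad
\sup_{\mathcal P}\E\nl{\widehat\sigma^2-\sigma_0^2}^2\lesssim \Ms^{1-2\gamma}.
\]
\end{theorem}

None of the four bounds can be improved by more than a constant, even if the initial law, the design and the dropout rule are known.

\begin{theorem}[Minimax optimality]\label{thm:lower}
Let Assumptions~\ref{ass:X}--\ref{ass:smooth} hold. There is $c=c(K,\beta,\gamma)>0$ such that, for all $N,n\ge2$, $l=1,2$ and all estimators $\widetilde b_l$ and $\widetilde\sigma^2$, each of the events
\begin{align*}
&\nb{\widetilde b_l-b_{l0}}^2\ge c\Mb/N, &&\nl{\widetilde b_l-b_{l0}}^2\ge c\Mb^{1-2\beta},\\
&\ns{\widetilde\sigma^2-\sigma_0^2}^2\ge c\Ms/N, &&\nl{\widetilde\sigma^2-\sigma_0^2}^2\ge c\Ms^{1-2\gamma}
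\end{align*}
has probability at least $1/16$ under some element of $\mathcal P$.
\end{theorem}

Written out, the minimax $L^2$-rates are
\begin{align*}
\Mb^{1-2\beta}&\simeq\begin{cases}\big[Nn^2\log(e+N/n^{2\beta})\big]^{-(2\beta-1)/(2\beta+2)},& n\le N^{1/(2\beta)},\\ N^{-(2\beta-1)/(2\beta)},& n> N^{1/(2\beta)},\end{cases}\\
\Ms^{1-2\gamma}&=\begin{cases}(Nn^2)^{-(2\gamma-1)/(2\gamma+1)},& n\le N^{1/(2\gamma-1)},\\ (Nn)^{-(2\gamma-1)/(2\gamma)},& n> N^{1/(2\gamma-1)}.\end{cases}
\end{align*}
In the sparse regimes the effective sample size is $Nn^2$, although at most $KNn$ values are recorded. Doubling $n$ therefore has the same effect on the rate as quadrupling $N$, apart from the logarithm. In the dense regimes, further measurements continue to help for the diffusion but not for the drift. The rates are the same with and without dropout.

\begin{corollary}[The model of AHO]\label{cor:AHO}
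Let $n_i=2$, $p=1$, $m_0=0$ and $v_0>0$, with dropout rule \eqref{M}. Fix $L_0>0$ and $\beta>1$, and consider all parameters for which the $k$-th cosine coefficients of $b_{10}$, $b_{20}$ and $\log\sigma_0$ are at most $L_0k^{-\beta}$ in absolute value. The minimax risks over this class have the orders shown in the last column of Table~\ref{tab:AHO}. For sufficiently large $K$ and $\kappa\ge\kappa_0(K)$, the pair $(\widehat b,\widehat\sigma^2)$ attains all of them simultaneously.
\end{corollary}

\begin{remark}
The proof of Theorem~4 of AHO bounds the weighted truncation error by the $L^2$ truncation error. For $n=2$, Lemma~\ref{lem:upper} gains a factor $M^{-2}\log M$ for the drift and $M^{-1}$ for the diffusion, which explains the polynomial improvement. The corresponding bounds for single basis functions already appear in their lower bound argument. The logarithm in the $L^2$ upper bound for the drift comes from Lemma~\ref{lem:inverse}, which shows that every scale of gap lengths between $1/M$ and $1/n$ contributes information.
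\end{remark}

\section{Conclusion}\label{sec:concl}

We have found the minimax rates for the coefficients of a linear SDE under sequential dropout, from two measurements per subject to nearly continuous observation, and have shown that adaptation to the smoothness costs only a constant.

The guarantees concern the estimators of Section~\ref{sec:est}; we do not prove that the likelihood estimator of AHO attains them. The procedure needs the bound $K$ and a penalty constant that we have not calibrated, and the drift criterion is not convex. The upper bounds for the diffusion require $\gamma<\beta+1/2$ and $\log n\le N^{1/3}$. These conditions include the case of equal smoothness and all polynomial growth of $n$, but we do not claim that they are sharp. Deterministic initial values and measurement error are not covered.

\appendix

\section{Proofs of the main results}\label{app:main}

For $x\ge1$ define the decreasing functions
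\[
\lambda(x)=\frac{\log(e+x/n)}{(1+x/n)^2},\qquad \nu(x)=\frac{n}{1+x/n}.
\]
For $y\ge1$ they satisfy $\lambda(yx)\ge y^{-2}\lambda(x)$ and $\nu(yx)\ge y^{-1}\nu(x)$. We first check that
\begin{equation}\label{eq:balance}
N\lambda(\Mb)\simeq\Mb^{2\beta},\qquad N\nu(\Ms)\simeq\Ms^{2\gamma},\qquad\text{and}\quad \Mb\lesssim\Ms\ \text{ if }\gamma<\beta+1/2 .
\end{equation}
Put $z=N/n^{2\beta}$. If $z\le1$, then $\Mb=N^{1/(2\beta)}\le n$ and $\lambda(\Mb)\simeq1$. If $z>1$, then $\Mb/n\simeq\{z\log(e+z)\}^{1/(2\beta+2)}$ and $\log(e+\Mb/n)\simeq\log(e+z)$. The first relation follows in both cases. The second follows from $N\nu(x)\simeq\min\{Nn,Nn^2/x\}$. If $\gamma<\beta+1/2$, then $\nu(x)/\lambda(x)\ge x/\log(e+x)\gtrsim x^{2\gamma-2\beta}$. Hence $\Mb^{2\gamma}\lesssim N\nu(\Mb)\le\min\{Nn,Nn^2/\Mb\}$, which is the third relation.

We approximate by the de la Vall\'ee Poussin means
\[
V_mf=\sum_{k}\min\big\{1,\big(2-(k-1)/m\big)_+\big\}f_k\varphi_k\in S_{2m}.
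\]
Since $V_mf$ is twice a Fej\'er mean minus another Fej\'er mean, $\nsup{V_mf}\le3\nsup f$. The coefficients of $f-V_mf$ vanish for $k\le m$ and are bounded by $|f_k|$ otherwise. Set
\[
b^*=(V_{\lceil\Mb\rceil}b_{10},V_{\lceil\Mb\rceil}b_{20}),\qquad f^*=V_{\lceil\Ms\rceil}\sigma_0^2 .
\]
Assumption~\ref{ass:smooth}, Lemma~\ref{lem:upper} and \eqref{eq:balance} give
\begin{equation}\label{eq:approx}
\begin{aligned}
\nl{b^*-b_0}^2&\lesssim\Mb^{1-2\beta}, &\qquad N\nb{b^*-b_0}^2&\lesssim\Mb,\\
\nl{f^*-\sigma_0^2}^2&\lesssim\Ms^{1-2\gamma}, & N\ns{f^*-\sigma_0^2}^2&\lesssim\Ms .
\end{aligned}
\end{equation}
The next lemma, proved in Section~\ref{app:conv}, controls the errors and the selected dimensions together.

\begin{lemma}\label{lem:conv}
Define
\[
\Xi_{\mathrm b}=1+\frac{N\nb{\widehat b-b^*}^2+\widehat M_{\mathrm b}}{\Mb},\qquad
\Xi_\sigma=1+\frac{N\ns{\widehat\sigma^2-f^*}^2+\widehat M_\sigma}{\Ms}.
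\]
Under the conditions of the first part of Theorem~\ref{thm:weighted}, $\E\,\Xi_{\mathrm b}^3\lesssim1$. Under those of the second part, there is an event $\cE$ with $\Pb(\cE^c)\lesssim(Nn)^{-2}$ and $\E[\Xi_\sigma^2\mathbf 1_{\cE}]\lesssim1$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:weighted} and~\ref{thm:L2}]
The weighted bound for $\widehat b$ follows from Lemma~\ref{lem:conv} and \eqref{eq:approx}. The components of $\widehat b-b^*$ belong to $S_M$ for some $M\le4\Xi_{\mathrm b}\Mb$. By Lemma~\ref{lem:inverse} and \eqref{eq:balance},
\[
\nl{\widehat b-b^*}^2\lesssim\frac{\nb{\widehat b-b^*}^2}{\lambda(4\Xi_{\mathrm b}\Mb)}\lesssim\frac{\Xi_{\mathrm b}^3\Mb}{N\lambda(\Mb)}\simeq\Xi_{\mathrm b}^3\Mb^{1-2\beta}.
\]
Taking expectations and using \eqref{eq:approx} gives the $L^2$-bound.

In the same way, $\ns{\widehat\sigma^2-f^*}^2\le\Xi_\sigma\Ms/N$ and $\nl{\widehat\sigma^2-f^*}^2\lesssim\Xi_\sigma^2\Ms^{1-2\gamma}$. This handles the event $\cE$. On $\cE^c$ we use $\nsup{\widehat\sigma^2-\sigma_0^2}\le4K$, so that both squared losses are $\lesssim n$. The contribution of $\cE^c$ is thus $\lesssim(Nn)^{-1}$, which is at most $\Ms/N$ and at most $\Ms^{1-2\gamma}$.
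\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Assouad's method \citep[Section~2.7]{Tsy} on a large subset of a cube. For a drift coefficient, let $m=\lceil\Mb\rceil$, $\vartheta=\beta$, $\alpha=1$ and $I=\lambda(m)$. For the diffusion, let $m=\lceil\Ms\rceil$, $\vartheta=\gamma$, $\alpha=2$ and $I=\nu(m)$. In both cases $NI\simeq m^{2\vartheta}$. For small $\rho>0$, set
\[
u_w=\rho\, m^{-\vartheta}\sum_{k=1}^mw_k\varphi_{m+k},\qquad w\in\{-1,1\}^m .
\]
According to the target, take $(b_1,b_2,\sigma^2)$ equal to $(u_w,0,1)$, $(0,u_w,1)$ or $(0,0,1+u_w)$.

\emph{Membership in $\mathcal P$.} For uniformly distributed $w$, Hoeffding's inequality shows that the sum $\sum_kw_k\varphi_{m+k}(t)$ exceeds $y$ in absolute value with probability at most $2e^{-y^2/(4m)}$. Its derivative is bounded by $9m^2$. A union bound over a grid of mesh $m^{-2}$ yields a set $\Omega$, containing at least three quarters of the vertices, on which
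\[
\nsup{u_w}\lesssim\rho\, m^{1/2-\vartheta}\sqrt{\log(em)}\lesssim\rho .
\]
Moreover $\sup_MM^{2\vartheta-1}\sum_{k\ge M}(u_w)_k^2\le2^{2\vartheta-1}\rho^2$. For small $\rho$, all parameters indexed by $\Omega$ therefore lie in $\mathcal P$.

\emph{Divergence between neighbors.} Let $w,w'\in\Omega$ differ in one coordinate. The integral of $u_w-u_{w'}$ over any interval of length at most $h$ is then bounded in absolute value by $d(h)=2\sqrt2\rho\, m^{-\vartheta}\min\{h,1/m\}$. Consider a transition of length $h$ starting from $x$, whose variance is $\simeq h$ under both parameters. In the drift cases, \eqref{eq:trans} shows that the means differ by $\lesssim(1+|x|)d(h)$ and the variances by $\lesssim h\,d(h)$. In the diffusion case the means agree and the variances differ by at most $d(h)$. The Kullback--Leibler divergence of the two transitions is thus $\lesssim(1+x^2)d(h)^2h^{-\alpha}$.

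The observed data are a fixed function of $(U_i,T_i,X_i(0),X_{i1},\dots,X_{in_i})_{i\le N}$. We apply the chain rule to this larger vector, including the transition from time $0$ to $T_{i1}$. The density of $T_{i1}$ is $\lesssim ne^{-nt/K}$. With Lemmas~\ref{lem:paths} and~\ref{lem:design} and the bound \eqref{eq:integral}, we get
\[
\mathrm{KL}(P_w,P_{w'})\lesssim Nn^2\int_0^1e^{-nh/K}d(h)^2h^{-\alpha}\dd h\lesssim\rho^2m^{-2\vartheta}NI\lesssim\rho^2 .
\]
Choose $\rho$ so small that, by Pinsker's inequality, the total variation distance is at most $1/2$.

\emph{Reduction to testing.} In each coordinate direction, at least $2^{m-2}$ edges of the cube have both ends in $\Omega$. On each such edge, the two error probabilities of any estimator $\widehat w$ in that coordinate sum to at least $1/2$. Hence the Hamming distance satisfies $\sum_{w\in\Omega}\E_wd_H(\widehat w,w)\ge m2^{m-3}$. Some $w\in\Omega$ therefore has $\E_wd_H(\widehat w,w)\ge m/8$. Since $d_H\le m$, it follows that $P_w\{d_H(\widehat w,w)\ge m/16\}\ge1/16$.

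Given an estimator of the target and one of the norms, let $\widehat w\in\Omega$ index the closest candidate in that norm. The error of the estimator is at least half the norm of $u_{\widehat w}-u_w$. If $d_H(\widehat w,w)\ge m/16$, then $\nl{u_{\widehat w}-u_w}^2\ge\rho^2m^{1-2\vartheta}/4$. By Lemma~\ref{lem:inverse} on $S_{2m}$, the squared weighted norm is then $\gtrsim\rho^2Im^{1-2\vartheta}\simeq\rho^2m/N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AHO}]
For a $2$-periodic function with complex Fourier coefficients $c_j$, put $\|f\|_*=\sup_j(1+|j|)^\beta|c_j|$. For the even extension of a function on $[0,1]$, this is equivalent to $\sup_kk^\beta|f_k|$. Because $\beta>1$, we have $\nsup f\le C_\beta\|f\|_*$ and
\[
\sum_{l\in\mathbb Z}(1+|l|)^{-\beta}(1+|j-l|)^{-\beta}\le C_\beta(1+|j|)^{-\beta},\qquad\text{so that}\qquad\|fg\|_*\le C_\beta\|f\|_*\|g\|_* .
\]
The exponential series shows that $\|\sigma_0^2\|_*$ is bounded over the class. The class is therefore contained in $\mathcal P$ with $\gamma=\beta$ and suitable $K,L$, and Theorems~\ref{thm:weighted} and~\ref{thm:L2} apply.

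Conversely, $\|u_w\|_*\lesssim\rho$, and the logarithmic series gives $\|\log(1+u_w)\|_*\lesssim\rho$ for small $\rho$. After reducing $\rho$, the parameters in the preceding proof belong to the class. Finally, $n=2$ gives $\Mb\simeq(N\log N)^{1/(2\beta+2)}$ and $\Ms\simeq N^{1/(2\beta+1)}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

In Sections~\ref{app:bias}--\ref{app:aux} and~\ref{app:norms}, all constants depend on $K$ only, unless stated otherwise. The components of drift pairs $b,b'$ are bounded by $3K$. Statements involving $A_{ij}$ are conditional on the first $N'$ subjects, so that $\widehat b$ is fixed.

\textit{Notation.} Write
\[
\varepsilon_{ij}=X_{ij}-m_{ij}(b_0)=\sqrt{v_{ij}}\,Z_{ij},
\]
where $v_{ij}\simeq\Delta_{ij}$ is the true transition variance. The variable $Z_{ij}$ is standard normal and independent of $(U_i,T_i,X_{i1},\dots,X_{i,j-1})$, and this vector determines $R_{ij}$. Put $X_i^*=1+\sup_t|X_i(t)|$. For a non-negative function $g$ of $s<t$, let
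\[
\Sigma_i(g)=\sum_{j=2}^{n_i}g(T_{i,j-1},T_{ij}),\qquad\mu(g)=n^2\iint_{s<t}e^{-n(t-s)/K}g(s,t)\dd s\dd t .
\]
We use $\Delta$ for the function $t-s$, and define
\[
\cJ f(s,t)=\int_s^t\Big(\Big|\int_s^uf\Big|+\Big|\int_u^tf\Big|\Big)\dd u,\qquad
g_{b,b'}=\frac{(\Phi_{b_1}-\Phi_{b_1'})^2+(\cI_{b_1}b_2-\cI_{b_1'}b_2')^2}{\Delta}.
\]
By \eqref{eq:trans} and the mean value theorem,
\begin{equation}\label{eq:meandiff}
\{m_{ij}(b)-m_{ij}(b')\}^2\le(X_i^*)^2\Delta_{ij}\,g_{b,b'}(T_{i,j-1},T_{ij}),\qquad g_{b,b'}\lesssim\Delta\nsup{b-b'}^2 .
\end{equation}
For the diffusion step, decompose
\[
Y_{ij}=A_{ij}f^*+\xi_{ij}+e_{ij},\qquad \xi_{ij}=\frac{v_{ij}}{\Delta_{ij}}(Z_{ij}^2-1),
\]
which defines $e_{ij}$. Finally, set
\[
W_{\mathrm b}(b)=\cC_{\mathrm b}(b)-\E\,\cC_{\mathrm b}(b),\qquad W_\sigma(f)=-2\sum_{i>N'}\sum_jR_{ij}\xi_{ij}A_{ij}f,\qquad\Gamma_\sigma=2\sum_{i>N'}\sum_je_{ij}^2 .
\]

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
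By Lemma~\ref{lem:curv} and the triangle inequality, there are $c,C>0$ depending only on $K$ such that
\[
\cC_{\mathrm b}(b)-\cC_{\mathrm b}(b^*)\ge cN\nb{b-b^*}^2-CN\nb{b^*-b_0}^2+W_{\mathrm b}(b)-W_{\mathrm b}(b^*).
\]
Lemma~\ref{lem:incr}(i) allows us to apply Lemma~\ref{lem:chain} with $\Theta_M=\mathcal F_M\times\mathcal F_M$, $\theta^*=b^*$ and $M^*=2\lceil\Mb\rceil$. The two norms are multiples of $\sqrt N\nb\cdot$ and $\nsup\cdot$. The constants $A$ and $\epsilon$ in that lemma depend only on $K$, and so does the required lower bound on $\kappa$. In view of \eqref{eq:approx}, we obtain $\Xi_{\mathrm b}\lesssim1+\zeta$, where $\Pb(\zeta>x)\le2e^{-x}$. This proves the first claim.

For the second claim we may assume that $N$ is large, since otherwise $Nn$ is bounded and we can take $\cE=\emptyset$. Then $2\lceil\Ms\rceil\le\overline M$, because $\Ms\le(Nn^2)^{1/(2\gamma+1)}$ and $\overline M\ge(Nn^2)^{1/2}/\log^2(Nn^2)$. Let $\cE=\cE_1\cap\cE_2$ with the events of Lemma~\ref{lem:gram}. Expanding the square and using $2|xy|\le x^2/2+2y^2$, we find that on $\cE_2$, for all $f\in S_{\overline M}$,
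\begin{align*}
\cC_\sigma(f)-\cC_\sigma(f^*)&\ge\tfrac12\sum_{i>N'}\sum_jR_{ij}\{A_{ij}(f-f^*)\}^2-\Gamma_\sigma+W_\sigma(f)-W_\sigma(f^*)\\
&\ge cN\ns{f-f^*}^2-\Gamma_\sigma+W_\sigma(f)-W_\sigma(f^*).
\end{align*}
Condition on the first $N'$ subjects and on all schedules. On $\cE_1$, Lemma~\ref{lem:incr}(ii) allows us to apply Lemma~\ref{lem:chain} with $\Theta_M=\mathcal F_M$ for $M\le\overline M$, and $\theta^*=f^*$. Thus $\Xi_\sigma\lesssim1+(\Gamma_\sigma+\zeta')/\Ms$ on $\cE$, where $\E[\zeta'^2\mathbf 1_{\cE_1}]\lesssim1$. Lemma~\ref{lem:plug}, \eqref{eq:approx}, the first claim and \eqref{eq:balance} give
\[
\E\,\Gamma_\sigma^2\lesssim\Mb^2\,\E\,\Xi_{\mathrm b}^2+\Ms^2\lesssim\Ms^2 .\qedhere
\]
\end{proof}

\subsection{Bias terms}\label{app:bias}

\begin{lemma}\label{lem:curv}
We have $\E\{\ell_i(b)-\ell_i(b_0)\}\simeq\nb{b-b_0}^2$.
\end{lemma}

\begin{proof}
The terms containing $\varepsilon_{ij}$ linearly have mean zero, so the left side equals
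\[
\E\sum_jR_{ij}\{m_{ij}(b)-m_{ij}(b_0)\}^2/\Delta_{ij}.
\]
By \eqref{eq:trans}, the difference of the means is an affine function of $X_{i,j-1}$ whose coefficients depend only on $T_i$. Lemma~\ref{lem:paths} shows that the expectation is $\simeq\E\,\Sigma_i(g_{b,b_0})$. Now apply Lemma~\ref{lem:operators}(iii).
\end{proof}

\begin{lemma}\label{lem:gram}
Let $\log n\le N^{1/3}$ and let $N$ be large. There are events $\cE_1$ and $\cE_2$, each of probability at least $1-(Nn)^{-2}$, such that for all $f\in S_{\overline M}$,
\[
\sum_{i>N'}\sum_j(A_{ij}f)^2\lesssim N\ns f^2\ \text{ on }\cE_1,\qquad \sum_{i>N'}\sum_jR_{ij}(A_{ij}f)^2\gtrsim N\ns f^2\ \text{ on }\cE_2 .
\]
The event $\cE_1$ depends only on $\widehat b$ and the schedules.
\end{lemma}

\begin{proof}
We use the following consequence of \citet[Theorem~1.1]{Tropp}. Let $Q_i$ be independent positive semidefinite $d\times d$ matrices of norm at most $\varrho$, and let the spectrum of $\sum_i\E Q_i$ lie in $[a_-,a_+]$. Then the spectrum of $\sum_iQ_i$ lies in $[a_-/2,2a_+]$, except with probability $2d\exp\{-a_-/(8\varrho)\}$.

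Consider on $S_{\overline M}$ the quadratic forms $Q_i(f)=\sum_j(A_{ij}f)^2$ and $Q_i'(f)=\sum_jR_{ij}(A_{ij}f)^2$. By Lemmas~\ref{lem:paths} and~\ref{lem:operators}(i), both have expectation $\simeq\ns f^2$.

Put $\Lambda=\log(Nn)$ and divide $[0,1]$ into $\overline M\le Nn$ cells of equal length. Let $\mathcal D_i$ be the event that no cell contains more than $2K^2n/\overline M+10\Lambda$ points of $T_i$. A binomial variable with mean $a$ exceeds $y$ with probability at most $e^{2a-y}$. Hence $\Pb(\mathcal D_i^c)\le(Nn)^{-9}$.

For $f\in S_{\overline M}$ we have $\nl{f'}\le\pi\overline M\nl f$. Therefore
\[
\sum_{\text{cells }H}\sup_Hf^2\le\sum_H\Big(2\overline M\int_Hf^2+\frac{2}{\overline M}\int_Hf'^2\Big)\lesssim\overline M\nl f^2 .
\]
The quantity $|A_{ij}f|$ is bounded by a multiple of the supremum of $|f|$ on $[T_{i,j-1},T_{ij}]$. A cell containing $k$ points meets at most $k+1$ of these intervals. On $\mathcal D_i$, Lemma~\ref{lem:inverse} thus gives
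\[
Q_i'(f)\le Q_i(f)\lesssim(n+\overline M\Lambda)\nl f^2\lesssim(1+\overline M/n)^2\Lambda\,\ns f^2 .
\]
On $\mathcal D_i^c$ we still have $Q_i(f)\lesssim n\overline M\nl f^2\lesssim(Nn)^2\ns f^2$. For large $N$, the forms $\mathbf 1_{\mathcal D_i}Q_i$ and $\mathbf 1_{\mathcal D_i}Q_i'$ therefore also have expectation $\simeq\ns f^2$.

Apply the matrix bound to each of these two families, in a basis that is orthonormal for $\ns\cdot$. Here $a_\pm\simeq N$ and $\varrho\lesssim\Lambda+N/\Lambda^3$. Since
\[
\frac{N}{\varrho\Lambda}\gtrsim\min\{N/\Lambda^2,\Lambda^2\}\to\infty
\]
uniformly in the admissible $n$, each exceptional probability is eventually below $(Nn)^{-3}$. Intersecting the two resulting events with $\bigcap_i\mathcal D_i$ gives $\cE_1$ and $\cE_2$.
\end{proof}

\begin{lemma}\label{lem:plug}
Conditionally on the first $N'$ subjects,
\[
\E\,\Gamma_\sigma^2\lesssim1+N^2\big(\nb{\widehat b-b_0}^2+\ns{f^*-\sigma_0^2}^2\big)^2 .
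\]
\end{lemma}

\begin{proof}
With $D_{ij}=m_{ij}(b_0)-m_{ij}(\widehat b)$,
\[
e_{ij}=\frac{2\varepsilon_{ij}D_{ij}+D_{ij}^2}{\Delta_{ij}}+\Big(\frac{v_{ij}}{\Delta_{ij}}-A_{ij}\sigma_0^2\Big)+A_{ij}(\sigma_0^2-f^*).
\]
Define the function
\[
G=g_{\widehat b,b_0}+\frac{\{\cJ(\widehat b_1-b_{10})\}^2}{\Delta^2}+\frac{\{\cI_{2\widehat b_1}(\sigma_0^2-f^*)\}^2}{\Delta^2},
\]
which satisfies $G\lesssim1$. By \eqref{eq:meandiff} and \eqref{eq:volterra},
\[
|e_{ij}|\lesssim(1+|Z_{ij}|)(X_i^*)^2\,G(T_{i,j-1},T_{ij})^{1/2}.
\]
Lemma~\ref{lem:paths} and Minkowski's inequality show that the conditional $L^2$-norm of $\Gamma_\sigma$, given the schedules, is $\lesssim\sum_{i>N'}\Sigma_i(G)$. The schedules are independent, so Lemma~\ref{lem:design} yields
\[
\E\,\Gamma_\sigma^2\lesssim N^2\mu(G)^2+N\{\mu(G)+\mu(G)^2\}\lesssim1+N^2\mu(G)^2 .
\]
Finally, $\mu(G)\lesssim\nb{\widehat b-b_0}^2+\ns{f^*-\sigma_0^2}^2$ by Lemma~\ref{lem:operators}.
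\end{proof}

\subsection{Variance}

The first lemma is a variant of the arguments of \citet{BBM} and \citet{Baraud}. We prove the form that we need.

\begin{lemma}\label{lem:chain}
Let $\Theta_1\subset\Theta_2\subset\cdots$ be finitely or countably many subsets of a vector space with two norms $|\cdot|_2$ and $|\cdot|_\infty$. Suppose that $\Theta_M$ spans a space of dimension at most $2M$ and that $|\theta|_\infty\le A$ on $\Theta_M$. Let $W$ be a process with continuous paths on each $\Theta_M$ such that, for all $\theta,\theta'$ and $x>0$,
\begin{equation}\label{eq:mixed}
\Pb\big(|W(\theta)-W(\theta')|>|\theta-\theta'|_2\sqrt x+|\theta-\theta'|_\infty\,x\big)\le2e^{-x}.
\end{equation}
Fix $\theta^*\in\Theta_{M^*}$ and $\epsilon>0$, and put $C_0=72/\epsilon+24A$. Let $(\widehat M,\widehat\theta)$ minimize $\cC(\theta)+\kappa M$ over $M$ and $\theta\in\Theta_M$, where $\kappa\ge4C_0+1$. Then there is a random variable $\zeta\ge0$ with $\Pb(\zeta>x)\le2e^{-x}$ and the following property. On any event on which
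\[
\cC(\theta)-\cC(\theta^*)\ge2\epsilon|\theta-\theta^*|_2^2-\Gamma+W(\theta)-W(\theta^*)\quad\text{for all }\theta,
\]
with $\Gamma$ possibly random, we have $\epsilon|\widehat\theta-\theta^*|_2^2+\widehat M\le\Gamma+2\kappa(M^*+\zeta)$.
\end{lemma}

\begin{proof}
Fix $M$ and $r,z>0$, and let $D=2(M+M^*)$. The set
\[
\Theta=\{\theta\in\Theta_{\max(M,M^*)}\colon|\theta-\theta^*|_2\le r\}
\]
lies in the unit ball around $\theta^*$ for the norm $\max\{|\cdot|_2/r,|\cdot|_\infty/(2A)\}$. By the volume bound, for $k\ge1$ it has a $2^{-k}$-net $\mathcal N_k\subset\Theta$ with at most $(1+2^{k+1})^D\le e^{2kD}$ points. Set $\mathcal N_0=\{\theta^*\}$. Link each point of $\mathcal N_k$ to a point of $\mathcal N_{k-1}$ within distance $2^{1-k}$, and apply \eqref{eq:mixed} to these links with $x=3k(D+z)$. Summing along chains and using continuity, we obtain, with probability at least $1-2e^{-z}$,
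\[
\sup_{\theta\in\Theta}|W(\theta)-W(\theta^*)|\le12r\sqrt{D+z}+24A(D+z)\le\frac{\epsilon r^2}{2}+C_0(D+z).
\]

Now fix $x>0$ and use this bound for all $M,l\ge1$, with $r^2=2C_0l/\epsilon$ and $z=x+M+l$. The exceptional probabilities sum to at most $2e^{-x}$. Given $\theta\in\Theta_M$, take the smallest $l$ with $|\theta-\theta^*|_2\le r$. Then $2C_0l\le\epsilon|\theta-\theta^*|_2^2+2C_0$, and hence
\[
|W(\theta)-W(\theta^*)|\le\epsilon|\theta-\theta^*|_2^2+4C_0(M+M^*+x).
\]
Let $\zeta$ be the infimum of those $x>0$ for which this holds for all $M$ and $\theta\in\Theta_M$. On the event in the statement,
\[
\kappa(M^*-\widehat M)\ge\cC(\widehat\theta)-\cC(\theta^*)\ge\epsilon|\widehat\theta-\theta^*|_2^2-\Gamma-4C_0(\widehat M+M^*+\zeta).
\]
Rearranging proves the claim.
\end{proof}

\begin{lemma}\label{lem:incr}
There is a constant $C$ for which the following hold.

(i) $W_{\mathrm b}$ satisfies \eqref{eq:mixed} with $|\cdot|_2=C\sqrt N\nb\cdot$ and $|\cdot|_\infty=C\nsup\cdot$.

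(ii) Given the first $N'$ subjects and all schedules, and on $\cE_1$, the process $W_\sigma$ satisfies \eqref{eq:mixed} on $S_{\overline M}$ with $|\cdot|_2=C\sqrt N\ns\cdot$ and $|\cdot|_\infty=C\nsup\cdot$.
\end{lemma}

\begin{proof}
(i) Fix $i$, drop it from the notation, and condition on $T$. Put $D_j=m_j(b')-m_j(b)$ and $q=\Sigma(g_{b,b'})$. Since $\sum_j\Delta_j\le1$, \eqref{eq:meandiff} gives $q\lesssim\nsup{b-b'}^2$. If $q=0$ then $\ell(b)=\ell(b')$, so assume $q>0$. We have
\[
\ell(b)-\ell(b')=2\mathcal M+\sum_jR_jD_j\frac{2m_j(b_0)-m_j(b)-m_j(b')}{\Delta_j},\qquad\mathcal M=\sum_j\frac{R_jD_j\varepsilon_j}{\Delta_j}.
\]
By \eqref{eq:meandiff} and the Cauchy--Schwarz inequality, the second term is bounded in absolute value by a multiple of $X^*\sum_j|D_j|\le(X^*)^2\sqrt q$.

The martingale $\mathcal M$ has conditionally Gaussian increments. Its predictable variation is $V=\sum_jR_jD_j^2v_j/\Delta_j^2\lesssim(X^*)^2q$. For each real $y$, the variable $\exp(2y\mathcal M-2y^2V)$ has conditional mean one, so
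\[
\E[e^{y\mathcal M}\mid T]\le\E[e^{2y^2V}\mid T]^{1/2}.
\]
Take $y$ to be a small positive or negative multiple of $q^{-1/2}$. By Lemma~\ref{lem:paths}, there is $c>0$ with $\E[\exp\{c|\ell(b)-\ell(b')|/\sqrt q\}\mid T]\lesssim1$. For every integer $k\ge2$, it follows that
\[
\E|\ell(b)-\ell(b')|^k\le k!\,C^k\,\E q^{k/2}\le k!\,C'^k\nsup{b-b'}^{k-2}\nb{b-b'}^2,
\]
where the last step uses Lemma~\ref{lem:operators}(iii).

Bernstein's inequality \citep[Theorem~2.10]{BLM} concerns independent variables $H_i$ with $\sum_i\E|H_i|^k\le k!\,a\,c^{k-2}/2$ for all $k\ge2$. It states that $|\sum_i(H_i-\E H_i)|\le\sqrt{2ax}+cx$ with probability at least $1-2e^{-x}$. This gives (i).

(ii) We can write $W_\sigma(f)-W_\sigma(f')=\sum_{i,j}R_{ij}c_{ij}(Z_{ij}^2-1)$, where the coefficients $c_{ij}=-2v_{ij}\Delta_{ij}^{-1}A_{ij}(f-f')$ are fixed by the conditioning. They satisfy
\[
c_*=\max_{i,j}|c_{ij}|\lesssim\nsup{f-f'},\qquad a=\sum_{i,j}c_{ij}^2\lesssim N\ns{f-f'}^2\ \text{ on }\cE_1 .
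\]
For $|y|\le1/4$ we have $\E e^{y(Z^2-1)}\le e^{2y^2}$. Each $R_{ij}$ is determined before $Z_{ij}$, so successive conditioning bounds the moment generating function of the sum by $e^{2y^2a}$ for $|y|\le1/(4c_*)$. By Chernoff's bound, the sum exceeds $\sqrt{8ax}+4c_*x$ in absolute value with probability at most $2e^{-x}$.
\end{proof}

\subsection{Auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:paths}
There is $c>0$ with $\E\exp\{c(X_i^*)^2\}\lesssim1$. Moreover, for all $2\le j\le n_i$ and real $a,a'$,
\[
\E[R_{ij}(aX_{i,j-1}+a')^2\mid T_i]\simeq a^2+a'^2 .
\]
\end{lemma}

\begin{proof}
Let $\phi(t)=\Phi_{b_{10}}(0,t)$ and $\tau(t)=\int_0^t\sigma_0^2/\phi^2$. There is a Brownian motion $\widetilde B$, independent of $X(0)$, such that
\[
X(t)=\phi(t)\Big\{X(0)+\int_0^t\frac{b_{20}}{\phi}+\widetilde B(\tau(t))\Big\}.
\]
Here $\phi\simeq1$ and $\tau'\simeq1$. The reflection principle gives the exponential moment, and with it the upper bound.

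For $|y|\le K$, we can write
\[
X(t)-y=\phi(t)\{X(0)-y+\widetilde B(\tau(t))-\psi(\tau(t))\},\qquad\psi(\tau(t))=\frac{y}{\phi(t)}-y-\int_0^t\frac{b_{20}}{\phi}.
\]
The function $\psi$ satisfies $\psi(0)=0$ and $|\psi'|\lesssim1$. The Cameron--Martin formula and symmetry give
\[
\Pb\big(\sup|\widetilde B-\psi|\le\eta\big)\ge\exp\Big(-\frac12\int\psi'^2\Big)\,\Pb\big(\sup|\widetilde B|\le\eta\big),
\]
where suprema and integral are over $[0,\tau(1)]$. Take $\eta=e^{-K}/(12K)$. Since also $\Pb(|X(0)-y|\le\eta)\gtrsim1$, we obtain $\Pb\{\sup_t|X(t)-y|\le1/(6K)\}\gtrsim1$.

Thus the whole path stays in the lower third $J_1$ of $J$ with probability $\gtrsim1$, and the same is true of the upper third $J_2$. These two events are disjoint and independent of $(T_i,U_i)$. By Assumption~\ref{ass:drop}, the conditional expectation in the lemma is
\[
\gtrsim\inf_{y_1\in J_1}(ay_1+a')^2+\inf_{y_2\in J_2}(ay_2+a')^2 .
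\]
This is $\gtrsim a^2+a'^2$, because $y_2-y_1\ge1/(3K)$ and $|y_1|\le K$.
\end{proof}

\begin{lemma}\label{lem:design}
For $g\ge0$,
\[
n^2\iint_{0<t-s\le1/(2Kn)}g\lesssim\E\,\Sigma_i(g)\lesssim\mu(g),\qquad\E\,\Sigma_i(g)^2\lesssim\nsup g\,\mu(g)+\mu(g)^2 .
\]
\end{lemma}

\begin{proof}
The intensity of pairs of consecutive points at $(s,t)$ is
\[
n_i(n_i-1)p(s)p(t)\Big(1-\int_s^tp\Big)^{n_i-2}.
\]
It is $\lesssim n^2e^{-n(t-s)/K}$ everywhere and $\gtrsim n^2$ for $t-s\le1/(2Kn)$. This proves the first claim.

In $\Sigma_i(g)^2$, the products of terms whose indices differ by at most one sum to at most $3\nsup g\Sigma_i(g)$. The remaining products involve two disjoint intervals $[s,t]$ and $[s',t']$ and occur only if $n_i\ge4$. Their joint intensity is at most
\[
n_i^4K^4\Big(1-\int_s^tp-\int_{s'}^{t'}p\Big)^{n_i-4}\lesssim n^4e^{-n(t-s)/K}e^{-n(t'-s')/K}.\qedhere
\]
\end{proof}

The next lemma extends Lemma~18 of AHO to general $n$. Write $\|\cdot\|_{[1]}=\nb\cdot$ and $\|\cdot\|_{[2]}=\ns\cdot$, and define
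\[
\omega_f(h)^2=\int_0^{1-h}\Big(\int_s^{s+h}f\Big)^2\dd s\quad(0<h<1),\qquad\omega_f(h)=0\quad(h\ge1).
\]
Then $\|f\|_{[\alpha]}^2=n^2\int_0^\infty e^{-nh}\omega_f(h)^2h^{-\alpha}\dd h$.

\begin{lemma}\label{lem:operators}
Let $\alpha\in\{1,2\}$ and $\nsup r\le6K$.

(i) For $g=(\cI_rf)^2/\Delta^\alpha$, we have $\E\,\Sigma_i(g)\simeq\mu(g)\simeq\|f\|_{[\alpha]}^2$.

(ii) $\mu\big((\cJ f)^2/\Delta^{\alpha+1}\big)\lesssim\|f\|_{[\alpha]}^2$.

(iii) $\E\,\Sigma_i(g_{b,b'})\simeq\mu(g_{b,b'})\simeq\nb{b-b'}^2$.
\end{lemma}

\begin{proof}
Integration by parts gives $\cI_rf(s,t)=\int_s^tf+\int_s^tr(u)\Phi_r(u,t)\big(\int_s^uf\big)\dd u$. Together with the mean value theorem, this shows that for $\nsup{r'}\le6K$,
\begin{equation}\label{eq:volterra}
|\cI_rf-\cI_0f|\lesssim\cJ f,\qquad|\cI_rf-\cI_{r'}f|\lesssim\nsup f\,\cJ(r-r'),\qquad|\Phi_r-\Phi_{r'}|\simeq|\cI_0(r-r')| .
\end{equation}
By the inequalities of Minkowski and Cauchy--Schwarz,
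\begin{equation}\label{eq:J}
\int_0^{1-h}\{\cJ f(s,s+h)\}^2\dd s\le4\Big(\int_0^h\omega_f(u)\dd u\Big)^2\le4h^{\alpha+1}\int_0^h\omega_f(u)^2u^{-\alpha}\dd u .
\end{equation}
Divide by $h^{\alpha+1}$, multiply by $n^2e^{-nh/K}$, and integrate over $h\in(0,1)$. Since $e^{-nh/K}\le e^{-nu/K}$ for $u\le h$, Lemma~\ref{lem:scale} gives (ii).

The upper bounds in (i) follow from (ii), \eqref{eq:volterra} and Lemmas~\ref{lem:design} and~\ref{lem:scale}. For the lower bound, let $0<\eta\le1/(2K)$. We have $(\cI_rf)^2\ge(\cI_0f)^2/2-C(\cJ f)^2$, so Lemma~\ref{lem:design} and \eqref{eq:J} give
\[
\E\,\Sigma_i(g)\gtrsim n^2\iint_{0<t-s\le\eta/n}g\ge\Big(\frac12-2C\eta^2\Big)n^2\int_0^{\eta/n}\omega_f(h)^2h^{-\alpha}\dd h .
\]
Choose $\eta$ with $2C\eta^2\le1/4$ and apply Lemma~\ref{lem:scale}.

For (iii), \eqref{eq:volterra} shows that $\cI_{b_1}b_2-\cI_{b_1'}b_2'$ differs from $\cI_{b_1}(b_2-b_2')$ by at most a multiple of $\cJ(b_1-b_1')$. Hence (i) and (ii) give $\mu(g_{b,b'})\lesssim\nb{b-b'}^2$. Conversely, the last relation in \eqref{eq:volterra} and (i) give $\nb{b_1-b_1'}^2\lesssim\E\,\Sigma_i(g_{b,b'})$. Using (i) and (ii) once more,
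\[
\nb{b_2-b_2'}^2\lesssim\E\,\Sigma_i(g_{b,b'})+\nb{b_1-b_1'}^2\lesssim\E\,\Sigma_i(g_{b,b'}).\qedhere
\]
\end{proof}

\section{Comparison of norms}\label{app:norms}

\begin{lemma}\label{lem:scale}
For $\alpha\in\{1,2\}$ and $a,\eta>0$, with constants depending only on $a$ and $\eta$,
\[
\int_0^\infty e^{-anh}\omega_f(h)^2h^{-\alpha}\dd h\simeq\int_0^{\eta/n}\omega_f(h)^2h^{-\alpha}\dd h .
\]
\end{lemma}

\begin{proof}
The bound $\gtrsim$ is clear. Splitting an interval into $k$ equal parts shows that $\omega_f(kh)\le k\omega_f(h)$ for integers $k\ge1$. The left side is therefore at most
\[
\sum_{k\ge1}e^{-a\eta(k-1)}\int_0^{k\eta/n}\omega_f(h)^2h^{-\alpha}\dd h\le\sum_{k\ge1}k^2e^{-a\eta(k-1)}\int_0^{\eta/n}\omega_f(h)^2h^{-\alpha}\dd h .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
For $f\in L^2[0,1]$, we have $\nb f^2\lesssim\sum_k\lambda(k)f_k^2$ and $\ns f^2\lesssim\sum_k\nu(k)f_k^2$.
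\end{lemma}

\begin{proof}
Extend $f$ to an even $2$-periodic function. For $h\le1$, we have $\int_s^{s+h}\varphi_k=d_k(h)\varphi_k(s+h/2)$, where $d_1(h)=h$ and $d_{k+1}(h)=2\sin(k\pi h/2)/(k\pi)$. Thus $|d_k(h)|\le2\min\{h,1/k\}$. Orthogonality over a full period gives
\[
\omega_f(h)^2\le8\sum_kf_k^2\min\{h,1/k\}^2 .
\]
It remains to note that
\begin{equation}\label{eq:integral}
n^2\int_0^\infty e^{-nh/K}\min\{h,1/k\}^2h^{-\alpha}\dd h\lesssim\begin{cases}\lambda(k),&\alpha=1,\\ \nu(k),&\alpha=2.\end{cases}
\end{equation}
For $k\le n$, bound the minimum by $h$. For $k>n$, split the integral at $1/k$, which gives $n^2k^{-2}\log(e+k/n)$ and $n^2/k$, respectively, up to constants.
\end{proof}

\begin{lemma}\label{lem:inverse}
For $f\in S_M$, we have $\nb f^2\gtrsim\lambda(M)\nl f^2$ and $\ns f^2\gtrsim\nu(M)\nl f^2$.
\end{lemma}

\begin{proof}
The first step follows Lemma~22 of AHO. We have $\nl{f'}\le\pi M\nl f$ and $\nsup f^2\le2M\nl f^2$. For $h\le1/(8M)$, these imply
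\[
\frac{\omega_f(h)}h\ge\|f\|_{L^2(0,1-h)}-\frac h2\nl{f'}\ge\Big(\sqrt{1-2Mh}-\frac{\pi Mh}2\Big)\nl f\ge\frac12\nl f .
\]
Integrating over $h\le h_0=1/(8\max\{M,n\})$ proves the bound for $\ns f$, and also the bound for $\nb f$ when $M\le n$.

Now let $M>n$, so that $h_0=1/(8M)$, and let $F$ be a primitive of $f$. Take $H\in[h_0,1/6]$. For $s\in[0,1-h_0]$, let $r$ range over $[s+2H,s+3H]$ if $s\le1/2$, and over $[s-2H,s-H]$ otherwise. Then $r\in[0,1]$, and its distances to $s$ and to $s+h_0$ both lie in $[H,3H]$. Average the inequality
\[
\{F(s+h_0)-F(s)\}^2\le2\{F(r)-F(s)\}^2+2\{F(r)-F(s+h_0)\}^2
\]
over $r$ and integrate over $s$. This gives
\[
\omega_f(h_0)^2\le\frac8H\int_H^{3H}\omega_f(u)^2\dd u\le24\int_H^{3H}\frac{\omega_f(u)^2}{u}\dd u .
\]
Sum over those $H=3^lh_0$, $l\ge0$, that do not exceed $1/(6n)$. Their number is $\gtrsim\log(e+M/n)$, and the intervals $(H,3H)$ are disjoint subsets of $(0,1/n)$. Hence
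\[
\nb f^2\gtrsim n^2\log(e+M/n)\,\omega_f(h_0)^2\gtrsim\frac{n^2\log(e+M/n)}{M^2}\nl f^2\ge\lambda(M)\nl f^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aue et~al.(2026)]{AHO}
Aue, A., H\"ormann, S. and Ofner, M. (2026). Inference for sparsely sampled Gauss--Markov processes under outcome-dependent dropout. arXiv:2609.23617.

\bibitem[Baraud(2010)]{Baraud}
Baraud, Y. (2010). A Bernstein-type inequality for suprema of random processes with applications to model selection in non-Gaussian regression. \emph{Bernoulli} 16, 1064--1085.

\bibitem[Barron et~al.(1999)]{BBM}
Barron, A., Birg\'e, L. and Massart, P. (1999). Risk bounds for model selection via penalization. \emph{Probab. Theory Related Fields} 113, 301--413.

\bibitem[Birg\'e and Massart(1998)]{BM}
Birg\'e, L. and Massart, P. (1998). Minimum contrast estimators on sieves: exponential bounds and rates of convergence. \emph{Bernoulli} 4, 329--375.

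\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Cai and Yuan(2011)]{CY}
Cai, T.~T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. \emph{Ann. Statist.} 39, 2330--2355.

\bibitem[Cohen et~al.(2013)]{CDL}
Cohen, A., Davenport, M.~A. and Leviatan, D. (2013). On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.} 13, 819--834.

\bibitem[Comte and Genon-Catalot(2020)]{CG20}
Comte, F. and Genon-Catalot, V. (2020). Nonparametric drift estimation for i.i.d.\ paths of stochastic differential equations. \emph{Ann. Statist.} 48, 3336--3365.

\bibitem[Comte et~al.(2007)]{CGR}
Comte, F., Genon-Catalot, V. and Rozenholc, Y. (2007). Penalized nonparametric mean square estimation of the coefficients of diffusion processes. \emph{Bernoulli} 13, 514--543.

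\bibitem[Huang(2026)]{Huang}
Huang, Y. (2026). Nonparametric drift estimation for multidimensional stochastic differential equations under censoring. arXiv:2607.24088.

\bibitem[Marie(2021)]{Marie}
Marie, N. (2021). Nonparametric estimation for i.i.d.\ paths of a martingale driven model with application to non-autonomous financial models. arXiv:2110.15637.

\bibitem[Mohammadi et~al.(2024)]{MSP}
Mohammadi, N., Santoro, L.~V. and Panaretos, V.~M. (2024). Nonparametric estimation for SDE with sparsely sampled paths: an FDA perspective. \emph{Stochastic Process. Appl.} 167. arXiv:2110.14433.

\bibitem[Naepels and Panaretos(2026)]{NP}
Naepels, U. and Panaretos, V.~M. (2026). Inference for functional data under Markov constraints. arXiv:2604.18229.

\bibitem[Rubin(1976)]{Rubin}
Rubin, D.~B. (1976). Inference and missing data. \emph{Biometrika} 63, 581--592.

\bibitem[Tropp(2012)]{Tropp}
Tropp, J.~A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.

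\bibitem[Tsybakov(2009)]{Tsy}
Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\end{thebibliography}

\end{document}
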